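\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tx}{\Theta_x(X)}
\newcommand{\TX}{\mathbb T_x(X)}
\newcommand{\TC}{\mathfrak T}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Tangent cones at an arbitrary fixed point]{The Span of the Tangent Cone of a Schubert Variety at an Arbitrary Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Schubert variety in a flag variety $G/P$ and $x\in X$ a fixed point of the maximal torus $T$. Carrell and Kuttler described the linear span $\tx$ of the reduced tangent cone when $x$ is a maximal singularity and $G$ has no $G_2$-factors. We determine $\tx$ with no hypothesis on $x$, on $G$ or on the characteristic. We first show that it is the sum of the tangent spaces to the $T$-stable curves and the normal $T$-stable surfaces in $X$ through $x$. We then list its weights by a non-recursive rule involving only the root system and the Bruhat order. Finally, we show that the description of $\tx$ by Peterson translates at a maximal singularity holds for all $G$, including $G_2$.
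\end{abstract}

\maketitle

\section{Introduction}

Fix a semi-simple algebraic group $G$ over an algebraically closed field $k$ of any characteristic, a maximal torus $T$, a Borel subgroup $B\supset T$ and a parabolic $P\supset B$. Write $\Phi$ for the root system and $W$ for the Weyl group. A root $\gamma$ has a root subgroup $U_\gamma$, a root line $\fg_\gamma$ and a reflection $r_\gamma$. The roots of $B$ are the positive ones. We call a root \emph{short} if its simple factor has a longer root, and \emph{long} otherwise. The $T$-fixed points of $G/B$ are identified with the elements of $W$, and the Schubert variety $X(w)=\overline{Bw}$ contains $x\in W$ exactly when $x\le w$ in the Bruhat order.

At a $T$-fixed point $x$ of a Schubert variety $X\subset G/P$ there are three nested $T$-modules
$$TE(X,x)\subset \tx\subset T_x(X).$$
The largest is the Zariski tangent space, and the middle one is the linear span of the reduced tangent cone. The smallest is spanned by the tangent lines to the $T$-curves in $X$ through $x$. (By a \emph{$T$-curve} or \emph{$T$-surface} we mean an irreducible closed $T$-stable subvariety of dimension one or two.) For $X=X(w)$, the weights of $TE(X,x)$ are the roots $\gamma$ with $x^{-1}\gamma<0$ and $r_\gamma x\le w$. They label the edges of the Bruhat graph at $x$ \cite{cp}.

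The interest of $\tx$ comes from the work of Carrell and Kuttler \cite{ck}. A $T$-curve $C$ through $x$ is \emph{good} if it meets the smooth locus of $X$. The \emph{Peterson translate} $\tau_C(X,x)$ is then the limit of $T_p(X)$ as $p\in C$ tends to $x$. Using these limits they proved that, when $G$ has no $G_2$-factors and $x$ lies on a good curve, $X$ is smooth at $x$ if and only if $\dim\tx=\dim X$. This raises the problem of computing $\tx$. They took it up in \cite{ck2} for a \emph{maximal singularity}, meaning a maximal element among the singular fixed points. To state their result and ours, we need the following notion.

\begin{definition}\label{ADM}
Suppose $G$ has no $G_2$-factors and $x\le w$. Let $\mu,\phi$ be orthogonal long positive roots such that $\alpha=\frac12(\mu-\phi)$ is a positive root. Thus $\alpha,\phi$ are the simple roots of a subsystem of type $B_2$. Let $\hat x$ be the larger of $x$ and $r_\alpha x$. The pair $\{\mu,\phi\}$ is \emph{admissible} for $X(w)$ at $x$ if
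$$x<r_\mu x,\qquad x<r_\phi x,\qquad r_\alpha r_\phi \hat x\le w .$$
\end{definition}

The admissible pairs with $r_\alpha x<x$ are the \emph{orthogonal $B_2$-pairs} of \cite{ck2}. When $r_\alpha x>x$, the last inequality reads $r_\mu x\le w$. Let $\TX$ be the smallest subspace of $T_x(X)$ that contains $TE(X,x)$ and is stable under the stabilizer $B_x$ of $x$ in $B$. Call a $T$-curve through $x$ \emph{ascending} if its other fixed point is larger than $x$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{ck2}}]\label{CK}
Let $x$ be a maximal singularity of $X=X(w)$, where $G$ has no $G_2$-factors. Then $\tx$ is the sum of the Peterson translates along the ascending curves. Each weight of $\tx/\TX$ equals $-\frac12(\mu+\phi)$ for an orthogonal $B_2$-pair $\{\mu,\phi\}$.
\end{theorem}

Less was known at other points. If $G$ is simply laced, then $\tx=TE(X,x)$ \cite{cp,car}. At the identity, $\Theta_e(X)=\mathbb T_e(X)$ \cite[Theorem 3]{car} (see also \cite{car2}). Without $G_2$-factors, every weight of $\tx$ is a weight of $TE(X,x)$ or the midpoint of two such weights \cite[Theorem 3.1]{ck2}. This last condition is not sufficient, even in type $B_2$.

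We solve the problem in general. Our first description is geometric and is the same in all types.

\begin{theorem}\label{SURF}
For every $G$, every Schubert variety $X\subset G/P$ and every $x\in X^T$,
$$\tx=TE(X,x)+\sum_\Sigma T_x(\Sigma),$$
where $\Sigma$ runs over the $T$-surfaces in $X$ that contain $x$ and are normal there. It is enough to take those $\Sigma$ which near $x$ are quadric cones $z^2=yy'$ or, if $G$ has a $G_2$-factor, cones over a twisted cubic or surfaces $z^3=yy'$.
\end{theorem}

The second description is root theoretic. As explained in \S\ref{prelim}, it suffices to give it for $G$ simple and $P=B$. The next two theorems therefore cover all cases.

\begin{theorem}\label{RULE}
Suppose $G$ has no $G_2$-factors. Let $X=X(w)$ and let $x\le w$ be arbitrary. Then
\begin{equation}\label{FORMULA}
\tx=TE(X,x)+\sum_{\{\mu,\phi\}\ \mathrm{admissible}}\fg_{-(\mu+\phi)/2}.
\end{equation}
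Consequently, $\tx$ is the sum of $\TX$ and the lines $\fg_{-(\mu+\phi)/2}$ given by the orthogonal $B_2$-pairs at $x$.
\end{theorem}

Thus the second assertion of Theorem \ref{CK}, together with its converse, holds at every fixed point.

\begin{theorem}\label{GTWO}
Let $G$ be of type $G_2$, with short and long simple roots $\alpha,\beta$, and put $a=r_\alpha$, $b=r_\beta$. Then $X=X(w)$ is singular at $x$ exactly when $x\le y$ and $(y,w)$ is one of
$$(a,aba),\quad (ab,abab),\quad (ba,baba),\quad (aba,ababa),\quad (b,babab).$$
At a singular point, $\tx$ is the sum of $TE(X,x)$ and all the lines $\fg_\gamma$ with $\gamma$ short and $x^{-1}\gamma<0$. At a smooth point, $\tx=TE(X,x)$. Moreover, $\tx=T_x(X)$ unless $w=ababa$ and $x\le a$.
\end{theorem}

The list of singular points is known \cite{ku,bl}; we recover it along the way.

\begin{corollary}\label{COR}
The weights of $\tx$ do not depend on $k$. They can be found without recursion, by one Bruhat comparison with $w$ for each root and at most one for each subsystem of type $B_2$ or $G_2$. Moreover, $\tx$ is spanned by the tangent lines to the curves in $X$ that pass smoothly through $x$.
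\end{corollary}

We also remove the restriction on $G$ from the first assertion of Theorem \ref{CK}.

\begin{theorem}\label{TAU}
For every $G$, if $x$ is a maximal singularity of a Schubert variety $X\subset G/P$, then
$$\tx=\sum_{C\ \mathrm{ascending}}\tau_C(X,x).$$
\end{theorem}

A counterexample in type $G_2$ is proposed in \cite[Example 4.8]{ck2}. It rests on a miscalculated translate; see Remark \ref{SLIP}.

The method of \cite{ck2} degenerates tangent spaces along good curves, and at a general singular point there need be no such curve. We work instead with faces of the convex hull of $\Phi$. In \S\ref{general} we show that the projection of the tangent cone to a face is the intersection of the variety itself with the corresponding coordinate subspace. Outside type $G_2$, this reduces the problem to locating a point in an orthogonal flag variety. In \S\ref{arbitrary} a rank computation moves that point into a flag variety of type $B_2$. Rank two is treated in \S\ref{ranktwo} by toric geometry.

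The remaining hypotheses cannot be dropped. Theorem \ref{SURF} fails for general $T$-stable subvarieties (Example \ref{TVAR}), and Theorem \ref{TAU} fails at non-maximal singularities (Example \ref{BN}). Both fail for Kac--Moody groups (Example \ref{KM}).

Finally, we mention some related work. The use of $T$-surfaces, and the role of the quadric cone, go back to \cite{ck}. Intersections with flag varieties of root subsystems are the geometric form of the patterns of Billey--Postnikov \cite{bp} and Billey--Braden \cite{bb}. Graham and Kreiman \cite{gk1} exploit points at which the slice is itself a cone, and Theorem \ref{FACE} can be viewed as a relative form of that situation. The space $T_x(X)$ is in general larger than $\tx$ and is not our subject; for it see \cite{po,bl,gk2}.

\section{Preliminaries}\label{prelim}

Let $x\in W$ and $V=T_x(G/B)=\bigoplus_{x^{-1}\gamma<0}\fg_\gamma$. Write $V=V^+\oplus V^-$ according to the sign of $\gamma$. For $F\subset\Phi$, let $V_F$ be the sum of the lines $\fg_\gamma\subset V$ with $\gamma\in F$. The \emph{support} of $v\in V$ is the set of $\gamma$ for which the component $v_\gamma$ is nonzero.

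Order the weights of $V$ with the positive ones first, multiply the root subgroups in this order, and apply the product to $x$. This identifies $V$ equivariantly with an open neighborhood of $x$, and $V^-$ with the orbit $B^-x$ of the opposite Borel subgroup. In this chart $X=X(w)$ is $V^+\times Y$, where
$$Y=Y_x=X\cap B^-x\subset V^-$$
is the \emph{slice}. It is irreducible of dimension $\ell(w)-\ell(x)$, and it is normal because $X$ is \cite{rr}. Its $T$-curves are the ascending ones, and
\begin{equation}\label{SLICE}
\tx=V^+\oplus\Theta_x(Y),\qquad \tau_C(X,x)=V^+\oplus\tau_C(Y,x)
\end{equation}
for good ascending $C$. Also $V^+\subset TE(X,x)$. The point $x$ is a maximal singularity exactly when it is the only singular point of $Y$.

There is a similar decomposition in $G/P$. A slice in $G/P$ is the isomorphic image of the slice in $G/B$ given by the longest coset representatives of $x$ and $w$. If $G$ has several simple factors, then $Y$ is a product of slices and $\Theta_x(Y)$ is the corresponding direct sum. At a maximal singularity, all but one of these slices are points. Our arguments take place in $Y$, so \emph{we assume from now on that $G$ is simple and $P=B$}.

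Let $\Psi\subset\Phi$ be a subsystem with $\Psi=\Phi\cap\mathbb Z\Psi$. Then $T$ and the $U_\delta$, $\delta\in\Psi$, generate a reductive group $G_\Psi$ with root system $\Psi$ and Borel subgroup $B_\Psi=B\cap G_\Psi$. The orbit $G_\Psi x$ is the flag variety of $G_\Psi$, and it meets the chart in $V_\Psi$. Since $X\cap G_\Psi x$ is closed and $B_\Psi$-stable, it is a union of Schubert varieties of $G_\Psi$.

We will need two facts about toric varieties. Let $Q$ be the root lattice.

\begin{lemma}\label{TORIC}
Suppose $w=s_1\cdots s_dx$ and $\ell(w)=\ell(x)+d$, where $s_1,\dots,s_d$ are all the simple reflections, in some order. Then $k[Y]$ is the semigroup algebra of $Q\cap\sigma$, where $\sigma$ is the convex cone spanned by the roots $\delta>0$ with $x<r_\delta x\le w$.
\end{lemma}

\begin{proof}
The intersection $X\cap\overline{B^-x}$ is irreducible \cite{ri}, so it is the closure of $Y$. It contains the $T$-curves joining consecutive terms of the chain $x,s_dx,\dots,w$. Up to sign, their weights are the simple roots. The coordinates along these curves, in the charts centered at points of the chain, are nonzero rational eigenfunctions on $Y$. Hence the weights of $k[Y]$ generate $Q$. As $\dim Y=d$ is the rank of $Q$, the normal variety $Y$ has a dense $T$-orbit and is toric. The edges of its weight cone correspond to its $T$-curves.
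\end{proof}

Next let $\Sigma$ be a normal affine toric surface with fixed point $0$. List the minimal generators of its weight semigroup as $m_0,\dots,m_r$, from one edge of the cone to the other. Two consecutive generators form a basis of the lattice, and $m_{i-1}+m_{i+1}=c_im_i$ with $c_i\ge2$ \cite[\S2.6]{fu}. The corresponding functions $z_0,\dots,z_r$ embed $\Sigma$ in $T_0(\Sigma)$.

\begin{lemma}\label{SURFACE}
The space $T_0(\Sigma)$ is spanned by tangent lines to smooth curves in $\Sigma$. In particular, $\Theta_0(\Sigma)=T_0(\Sigma)$. If $r\le3$, then $T_0(\Sigma)$ is the sum of the Peterson translates along the two $T$-curves.
\end{lemma}

\begin{proof}
Let $\eta$ be the integral linear form with $\eta(m_i)=\eta(m_{i+1})=1$. Since all $c_j\ge 2$, we have $\eta(m_j)\ge1$ for every $j$. So $t\mapsto(t^{\eta(m_j)})_j$ is a smooth curve in $\Sigma$ through $0$, and its tangent vector has nonzero coordinates $z_i,z_{i+1}$. The $m_j$ are distinct, so the $T$-translates of these vectors span $T_0(\Sigma)$.

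Where $z_0\ne0$, the functions $z_0,z_1$ are coordinates, and each $z_j$ with $j\ge2$ is divisible by $z_1^2$. Hence the translate along the $z_0$-axis is the $(z_0,z_1)$-plane. Likewise, the other translate is the $(z_{r-1},z_r)$-plane.
\end{proof}

We call the three surfaces named in Theorem \ref{SURF} \emph{elementary}. They are normal toric surfaces with $r\le3$.

\section{General Results on $\Theta_x$ for $T$-stable Varieties}\label{general}

In this section $Z$ is any closed $T$-stable subset of $V$ containing $0$, and $\TC_0(Z)$ is its reduced tangent cone.

\begin{theorem}\label{FACE}
Let $\eta$ be a cocharacter of $T$ and $m$ a positive integer such that $\langle\delta,\eta\rangle\le m$ for all $\delta\in\Phi$. Let $F$ be the set of roots where equality holds, and $\pi:V\to V_F$ the equivariant projection. Then
$$\pi(\TC_0(Z))=Z\cap V_F .$$
\end{theorem}

\begin{proof}
Since $\eta(t)$ acts on $V_F$ by the scalar $t^m$, the set $Z\cap V_F$ is a cone. It therefore lies in $\TC_0(Z)$, which gives one inclusion.

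The ideal of $Z$ is spanned by $\eta$-eigenvectors. Let $f$ be one of them. Its monomials $\prod z_\delta^{n_\delta}$ all have the same value of $d=\sum n_\delta\langle\delta,\eta\rangle$. Each of them has degree at least $d/m$, with equality exactly when it involves only the variables indexed by $F$. So $f\circ\pi$ is either zero or the form of lowest degree in $f$. In both cases it vanishes on $\TC_0(Z)$. Hence $\pi(\TC_0(Z))\subset Z$.
\end{proof}

If $\gamma$ is long, we may take $\eta=\gamma^\vee$, $m=2$ and $F=\{\gamma\}$. This gives the following, which for $G\ne G_2$ is part of \cite[Theorem 3.1]{ck2}.

\begin{corollary}\label{LONG}
A long root $\gamma$ is a weight of $\Theta_0(Z)$ if and only if $\fg_\gamma\subset Z$.
\end{corollary}

\begin{proposition}\label{SHORT}
Suppose $G$ is not of type $G_2$, and $\gamma$ is a weight of $\Theta_0(Z)$ with $\fg_\gamma\not\subset Z$. Then there are $n\ge1$ and pairwise orthogonal short roots $\gamma,\ep_1,\dots,\ep_n$ such that $Z$ contains a point with support
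\begin{equation}\label{SUPP}
\{\gamma,\ \gamma\pm\ep_1,\dots,\gamma\pm\ep_n\}.
\end{equation}
The roots in the lattice generated by $\gamma,\ep_1,\dots,\ep_n$ form a subsystem of type $B_{n+1}$.
\end{proposition}

\begin{proof}
By Corollary \ref{LONG}, $\gamma$ is short. Normalize the invariant form so that short and long roots have squared lengths $1$ and $2$. Theorem \ref{FACE} applies with $\eta=\gamma^\vee$ and $m=2$. The face $F$ consists of $\gamma$ and the long roots $\delta$ with $(\delta,\gamma)=1$.

For such a $\delta$, the difference $\ep=\delta-\gamma$ is a short root orthogonal to $\gamma$, and $\gamma-\ep=r_\ep\delta$ also lies in $F$. If $\delta'=\gamma+\ep'$ is another long root in $F$, then $(\delta,\delta')=1+(\ep,\ep')$ is an integer. So either $\ep'=\pm\ep$, or $\ep'$ is orthogonal to $\ep$. In the latter case $\ep-\ep'=\delta-\delta'$ is a root. Thus $F=\{\gamma,\gamma\pm\ep_1,\dots,\gamma\pm\ep_N\}$ with $\gamma$ and the $\ep_i$ orthonormal. The roots in the lattice they generate are exactly its vectors of squared length $1$ or $2$. This proves the last assertion for any subset of the $\ep_i$.

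By Theorem \ref{FACE}, some $v\in Z\cap V_F$ has $v_\gamma\ne0$. Suppose its support contains just one of $\gamma\pm\ep_i$. Taking the limit of $\ep_i^\vee(t)v$ at $0$ or $\infty$ removes that component and leaves the others unchanged. After finitely many such steps and a renumbering, the support has the form \eqref{SUPP}. We have $n\ge1$ because $\fg_\gamma\not\subset Z$.
\end{proof}

The main point of \S\ref{arbitrary} is that for a Schubert variety one can take $n=1$. This depends on $B$-stability.

\begin{example}\label{TVAR}
In type $B_3$, take $x=e$ and let $\gamma$ be the lowest short root. Let $Z$ be the closure of the $T$-orbit of a point with support \eqref{SUPP}, where $n=2$. Then $Z$ is a three-dimensional cone, so $\fg_\gamma\subset\Theta_0(Z)$. But $\gamma$ is the center of the square with vertices $\gamma\pm\ep_i$, so $z_\gamma$ vanishes off the dense orbit. No $T$-curve or $T$-surface in $Z$ has $\gamma$ as a tangent weight.
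\end{example}

\section{$\tx$ in Rank Two}\label{ranktwo}

We begin with a standard way of moving the fixed point.

\begin{lemma}\label{MOVE}
Let $x\le w$ and let $s$ be a simple reflection. Suppose that either
\begin{itemize}
\item[(a)] $sw<w$ and $x'=sx>x$, or
\item[(b)] $ws<w$ and $x'=xs>x$.
\end{itemize}
Then there is an isomorphism $\mathbb A^1\times B^-x'\to B^-x$ carrying $\mathbb A^1\times Y_{x'}$ onto $Y_x$. It is $T$-equivariant, with the action on $B^-x'$ twisted by $s$ in case $(a)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the simple root of $s$, and $P_s$ the corresponding minimal parabolic. In case (a), use $(u,p)\mapsto u\dot sp$ with $u\in U_{-\alpha}$, and note that $X(w)$ is $P_s$-stable. In case (b), write points of $B^-x'$ as $gx'$ with $g\in U^-\cap x'U^-x'^{-1}$, where $U^-$ is the unipotent radical of $B^-$. Use $(u,gx')\mapsto gux$ with $u\in U_{-x\alpha}$. The points $gux$ and $gx'$ have the same image in $G/P_s$, and $X(w)$ is a union of fibres of $G/B\to G/P_s$.
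\end{proof}

Now let $\Phi$ be of type $A_2$, $B_2$ or $G_2$. Let $\alpha,\beta$ be the simple roots, with $\beta$ long, and put $a=r_\alpha$, $b=r_\beta$.

\begin{proposition}\label{RANK2}
Let $X=X(w)$ and $x\le w$.
\begin{itemize}
\item[(i)] In type $A_2$, $X$ is smooth. In type $B_2$, it is singular at $x$ exactly when $w=aba$ and $x\le a$. In type $G_2$, the singular points are those listed in Theorem \ref{GTWO}.
\item[(ii)] If $X$ is singular at $x$, then each short weight of $V^-$ is a tangent weight of a $T$-curve or an elementary $T$-surface in $Y$. In type $B_2$, the surface is a quadric cone.
\item[(iii)] We have $\tx=T_x(X)$, except in type $G_2$ when $w=ababa$ and $x\le a$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $w$ is neither $e$ nor the longest element $w_0$. Then $w$ has a unique reduced word. Let $s$ and $t$ be its first and last letters, and let $s'\ne s$ and $t'\ne t$ be simple reflections. By Lemma \ref{MOVE}, smoothness and the equality $\tx=T_x(X)$ depend only on the double coset $\{e,s\}x\{e,t\}$. The conclusion of (ii) passes from the largest element of the double coset to the others. So we assume $x$ is this largest element. Its reduced word then begins with $s$ and ends with $t$. Hence $w=(ss')^jx$ with $\ell(w)=\ell(x)+2j$ and $j\le2$. If $j=0$, as always happens in type $A_2$, then $Y$ is a point.

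\smallskip
\textbf{Case 1.} $j=1$. Lemma \ref{TORIC} applies. The cone $\sigma$ is spanned by the roots of the two edges from $x$ to $s'x$ and $xt'$. These roots are the first and last entries in the table below, which lists the minimal generators of $Q\cap\sigma$. Their negatives are the weights of $T_x(Y)$.
$$
\begin{array}{c|c|c|l|l}
\Phi&x&w&\text{generators}&Y\\ \hline
B_2&a&aba&\beta,\ \alpha+\beta,\ 2\alpha+\beta&z^2=yy'\\
B_2&b&bab&\alpha,\ \alpha+\beta&\text{smooth}\\
G_2&a&aba&\beta,\ \alpha+\beta,\ 2\alpha+\beta,\ 3\alpha+\beta&\text{twisted cubic cone}\\
G_2&b&bab&\alpha,\ \alpha+\beta&\text{smooth}\\
G_2&ab&abab&\beta,\ \alpha+\beta,\ 2\alpha+\beta&z^2=yy'\\
G_2&ba&baba&\alpha,\ 2\alpha+\beta,\ 3\alpha+2\beta&z^2=yy'\\
G_2&aba&ababa&\beta,\ \alpha+\beta,\ 3\alpha+2\beta&z^3=yy'\\
G_2&bab&babab&\alpha,\ 2\alpha+\beta&\text{smooth}
\end{array}
$$
In each singular row, $Y$ is elementary and the generators include every short root $\delta>0$ with $x^{-1}\delta>0$. This gives (ii), and Lemma \ref{SURFACE} gives (iii).

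\smallskip
\textbf{Case 2.} $j=2$. Here $\Phi=G_2$, $x$ is a simple reflection and $\ell(w)=5$. Each $r_\gamma x$ has even length, so $r_\gamma x\le w$ unless $r_\gamma x=w_0=-1$. The latter means that $\gamma$ is orthogonal to the simple root of $x$. Thus $TE(X,x)$ misses exactly one of the six weights of $V$.

If $x=b$, the missing weight is the short root $-(2\alpha+\beta)$. Now $X$ contains $X(baba)$, for which $b$ lies in the double coset of $ba$. By Case 1, the slice of $X(baba)$ at $b$ contains an elementary surface with the missing tangent weight. So (ii) holds, $\tx=T_x(X)=V$, and $X$ is singular at $x$.

If $x=a$, the missing weight is the long root $-(3\alpha+2\beta)$, so (ii) is trivial. By Corollary \ref{LONG}, $\dim\tx=5=\dim X$. But $X$ is singular at $aba$ by Case 1, and hence at $a$. So $\tx\ne T_x(X)$. The double coset of $a$ is $\{e,a\}$, which gives the exception in (iii).

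\smallskip
Collecting the double cosets of the singular points found in the two cases gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{GTWO}]
At a smooth point, $TE(X,x)=T_x(X)$, since $\dim TE(X,x)\ge\dim X$ always holds \cite{cp}. At a singular point, all short weights of $V$ occur in $\tx$ by Proposition \ref{RANK2}(ii) and Lemma \ref{SURFACE}. The long weights are given by Corollary \ref{LONG}. The other assertions are parts (i) and (iii) of the proposition.
\end{proof}

\section{$\tx$ at an Arbitrary Fixed Point}\label{arbitrary}

In this section we prove Theorems \ref{RULE} and \ref{SURF}. The essential step is the following.

\begin{theorem}\label{KEY}
Suppose $G$ is not of type $G_2$, and let $X=X(w)$. If $\gamma$ is a weight of $\tx$ but not of $TE(X,x)$, then $\gamma=-\frac12(\mu+\phi)$ for an admissible pair $\{\mu,\phi\}$.
\end{theorem}

\begin{proof}
By \eqref{SLICE}, $\gamma$ is a weight of $\Theta_x(Y)$. Proposition \ref{SHORT} gives a point $v\in Y$ with support of the form \eqref{SUPP}. Choose $v$ with $n$ as small as possible, and let $\Psi$ be the associated subsystem of type $B_{n+1}$. Since $v\in V^-$, every root $\delta$ in \eqref{SUPP} satisfies
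\begin{equation}\label{SIGNS}
\delta<0\quad\text{and}\quad x^{-1}\delta<0 .
\end{equation}

\smallskip
\textbf{Step 1.} \emph{An orthogonal model.} Let $E=ke\oplus E'\oplus kf$, where $E'$ has basis $e_0,e_{\pm1},\dots,e_{\pm n}$. Give $e,f,e_0,e_{\pm i}$ the weights $-\gamma,\gamma,0,\pm\ep_i$. Define a quadratic form by
$$q(ce+p+c'f)=cc'+p_0^2+\sum_{i=1}^np_ip_{-i}\qquad(p\in E'),$$
and put $(p,p')=q(p+p')-q(p)-q(p')$. The adjoint group of $G_\Psi$ is $SO(E)$. So $G_\Psi x$ is the variety of flags $L_1\subset\dots\subset L_{n+1}$ of subspaces with $\dim L_i=i$ on which $q$ vanishes.

The group $B_\Psi$ stabilizes a complete flag of coordinate subspaces of $E$, which we call the standard flag. By the first inequality in \eqref{SIGNS}, it begins with $ke$. After permuting the $\ep_i$ and changing their signs, we may assume it is defined by the ordered basis
$$e,\ e_1,\dots,e_n,\ e_0,\ e_{-n},\dots,e_{-1},\ f .$$
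Its proper nonzero members are the spaces $ke\oplus D$, where $D$ is spanned by an initial segment of $e_1,\dots,e_{-1}$. By the second inequality in \eqref{SIGNS}, the flag $x$ also begins with $ke$. Its members have the form $ke\oplus A$, where $A$ is spanned by at most $n$ of the vectors $e_{\pm i}$, $i\ge 1$, and $q|_A=0$.

The root subgroups of the roots \eqref{SUPP} commute. Their product consists of the maps $u(p)$, $p\in E'$, given by
$$e\mapsto e+p-q(p)f,\qquad h\mapsto h-(h,p)f\quad(h\in E'),\qquad f\mapsto f .$$
The coordinates $p_0$ and $p_{\pm i}$ correspond to $\gamma$ and $\gamma\pm\ep_i$. Hence $v=u(p)x$ for a vector $p$ all of whose coordinates are nonzero.

\smallskip
\textbf{Step 2.} \emph{We claim that $u(p')x\in\overline{B_\Psi v}$, where $p'=e_0+e_n-e_{-n}$.} We use the rank criterion for the Bruhat order in type $B$ (see \cite[\S8.1]{bjb}). It says that a flag $L'$ lies in $\overline{B_\Psi L}$ if and only if $\dim(L'_i\cap M)\ge\dim(L_i\cap M)$ for all $i$ and all members $M$ of the standard flag.

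Fix $A$ and $D$ as in Step 1. For $y\in E'$, let $d(y)$ be the dimension of $u(y)(ke\oplus A)\cap(ke\oplus D)$. We must show that $d(p')\ge d(p)$. By the formula for $u(y)$, the number $d(y)$ is the dimension of the space of pairs $(c,h)\in k\oplus A$ such that
\begin{equation}\label{SYSTEM}
cy+h\in D,\qquad cq(y)+(h,y)=0 .
\end{equation}
Put $r=\dim(A\cap D)$. The first condition defines a space of dimension $r+1$ if $y\in A+D$, and of dimension $r$ otherwise. The second is a single linear equation. For $y=p$ and $r>0$, this equation is nontrivial on $0\oplus(A\cap D)$, because $(e_{\pm i},p)=p_{\mp i}\ne0$. There are three cases.

Suppose $A+D\ne E'$. Then $p$ does not lie in the coordinate subspace $A+D$. So $d(p)=\max(r-1,0)$, which is the least possible value of $d$.

Suppose $A+D=E'$ and $r>0$. Then $d(p)=r$, which is again the least possible value.

Finally, suppose $E'=A\oplus D$, and write $y=y_A+y_D$ accordingly. If $j=\dim A$, then $D$ is spanned by all the basis vectors of $E'$ except $e_{-1},\dots,e_{-j}$. The solutions of the first condition in \eqref{SYSTEM} are the multiples of $(1,-y_A)$. Since $q(y_A)=0$, the left side of the second condition takes the value
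$$q(y)-(y_A,y)=q(y_D)=y_0^2+\sum_{i>j}y_iy_{-i}$$
there. If $j<n$, this vanishes for $y=p'$, so $d(p')=1\ge d(p)$. If $j=n$, it equals $p_0^2\ne0$ for $y=p$, so $d(p)=0$. The claim is proved.

\smallskip
\textbf{Step 3.} \emph{The pair.} Since $X$ is closed and $B$-stable, Step 2 shows that $u(p')x\in Y$. This point has support $\{\gamma,\gamma\pm\ep_n\}$, so $n=1$ by minimality. Put
$$\alpha=\ep_1>0,\qquad \mu=-\gamma+\alpha,\qquad \phi=-\gamma-\alpha .$$
By \eqref{SIGNS}, $\mu$ and $\phi$ are positive, $x<r_\mu x$ and $x<r_\phi x$. The point of $G_\Psi x$ fixed by $B_\Psi$ is the flag $x_0=(ke,\ ke\oplus ke_1)$. It is the smaller of $x$ and $r_\alpha x$, so $\hat x=r_\alpha x_0$.

We determine the $B_\Psi$-orbit of $u(p')x=(L_1,L_2)$. As $q(p')=0$, the line $L_1$ is spanned by $e+e_1+e_0-e_{-1}$, whose last nonzero coordinate is that of $e_{-1}$. The plane $L_2$ contains $u(p')e_1$ or $u(p')e_{-1}$, and both have a nonzero $f$-coordinate. So the orbit is that of the coordinate flag $(ke_{-1},\ ke_{-1}\oplus kf)$. This flag is $r_\mu x_0=r_\alpha r_\phi\hat x$. Hence $r_\alpha r_\phi\hat x\le w$, and the pair is admissible.
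\end{proof}

\begin{proof}[Proof of Theorem \ref{RULE}]
Theorem \ref{KEY} gives one inclusion in \eqref{FORMULA}. Conversely, let $\{\mu,\phi\}$ be admissible, let $\Psi$ be its $B_2$-subsystem, and put $x_0=r_\alpha\hat x$. The reflection $r_\alpha$ exchanges $\mu$ and $\phi$, so $x_0^{-1}\alpha$ and $x_0^{-1}\phi$ are both positive. Thus $x_0$ is the $B_\Psi$-fixed point of $G_\Psi x$.

Take $x_0$ as base point, and put $a=r_\alpha$, $b=r_\phi$. Then $x$ corresponds to $e$ or $a$, and $r_\alpha r_\phi\hat x$ corresponds to $aba$. So $X$ contains the Schubert variety $X(aba)$ of $G_\Psi$, which is singular at $x$. By Proposition \ref{RANK2}(ii), the short root $-\frac12(\mu+\phi)$ is a tangent weight of a $T$-curve or a quadric cone in $Y$. It is therefore a weight of $\tx$, and \eqref{FORMULA} follows.

The same Schubert variety contains $r_\mu x$ and $r_\phi x$. Hence $-\mu$ and $-\phi$ are weights of $TE(X,x)$. This is the one condition in the definition of an orthogonal $B_2$-pair \cite[Definition 1.4]{ck2} that Definition \ref{ADM} does not mention.

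For the last assertion, note that $\TX\subset\tx$, since $B_x$ preserves the tangent cone. Suppose an admissible pair has $r_\alpha x>x$. Then $U_\alpha\subset B_x$, and $-\mu$ is the start of its $\alpha$-string. So in every characteristic the $B_x$-module generated by $\fg_{-\mu}$ contains $\fg_{-\mu+\alpha}=\fg_{-(\mu+\phi)/2}$. Such pairs therefore contribute only to $\TX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SURF} and Corollary \ref{COR}]
A $T$-surface $\Sigma$ has a dense orbit, because the flag variety contains only finitely many $T$-curves. If $\Sigma$ is normal at $x$, then it is normal throughout the chart, since $x$ lies in every nonempty closed $T$-stable subset of the chart. So Lemma \ref{SURFACE} gives $T_x(\Sigma)=\Theta_x(\Sigma)\subset\tx$.

Conversely, each weight of $\tx/TE(X,x)$ is a tangent weight of an elementary surface in $Y$. Outside type $G_2$, this was shown in the preceding proof. In type $G_2$, it follows from Corollary \ref{LONG} and Proposition \ref{RANK2}(ii). This proves the theorem.

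The assertion about smooth curves now follows from Lemma \ref{SURFACE}. The rest of the corollary is immediate from Theorems \ref{RULE} and \ref{GTWO}.
\end{proof}

\section{Proof of Theorem \ref{TAU}, and Examples}

\begin{proof}[Proof of Theorem \ref{TAU}]
All ascending curves are good, since $x$ is a maximal singularity. By \eqref{SLICE}, the sum of their translates contains $TE(X,x)$. If $\Sigma\subset Y$ is an elementary surface, with $T$-curves $C$ and $C'$, then Lemma \ref{SURFACE} gives
$$T_x(\Sigma)=\tau_C(\Sigma,x)+\tau_{C'}(\Sigma,x)\subset\tau_C(X,x)+\tau_{C'}(X,x).$$
By the proof of Theorem \ref{SURF}, the sum of the translates therefore contains $\tx$.

It remains to show that $\tau_C(X,x)\subset\tx$. In type $G_2$, we have $\tx=T_x(X)$ by Theorem \ref{GTWO}, because the two exceptional points are not maximal singularities. In the other types the inclusion is due to Carrell and Kuttler \cite{ck}. We include a short version of their reduction to rank two, valid in every characteristic.

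Let $\mu$ be the weight of $C$, and let $\gamma\ne\mu$ be a weight of $\tau_C(X,x)$. Let $S$ be the identity component of $\ker\mu\cap\ker\gamma$, and let $\Psi$ be the rank two subsystem of roots trivial on $S$. Then $V^S=V_\Psi$, and $S$ fixes $C$ pointwise. At a general point $p\in C$ the variety $X$ is smooth, so $X\cap V_\Psi$ is smooth there, with tangent space $T_p(X)^S$. Let $Z$ be the component of $X\cap G_\Psi x$ containing $C$. It is a Schubert variety of type $A_1\times A_1$, $A_2$ or $B_2$. In the first type it is smooth, and in the others Proposition \ref{RANK2}(iii) applies. Thus
$$\fg_\gamma\subset\tau_C(X,x)^S=\lim_{p\to x}T_p(Z)\subset T_x(Z)=\Theta_x(Z)\subset\tx.\qedhere$$
\end{proof}

\begin{remark}\label{SLIP}
Example 4.8 of \cite{ck2} concerns $w=baba$ and $x=ba$ in type $G_2$. It asserts that $-(3\alpha+\beta)$ is a weight of the translate along the curve of weight $-\lambda$, where $\lambda=3\alpha+2\beta$. By the table in \S\ref{ranktwo}, this root is not even a weight of $T_x(X)$. The computation there treats $TE(X,r_\lambda x)$ as a $\fg_{-\lambda}$-submodule of $T_{r_\lambda x}(G/B)$. It is not one, since it contains $\fg_\beta$ but not $\fg_{\beta-\lambda}$.
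\end{remark}

The next example shows that Peterson translates of $X$ cannot compute $\tx$ at all points.

\begin{example}\label{BN}
Let $G$ be of type $B_n$, $n\ge3$, with simple roots $\ep_1$ and $\ep_{i+1}-\ep_i$ and simple reflections $s_0,s_1,\dots,s_{n-1}$. As signed permutations, put
$$w=(-n,\dots,-2,-1),\qquad x=(-(n-1),\dots,-1,\,n).$$
Both are involutions, $w=s_0s_1\cdots s_{n-1}x$, and $\ell(w)=\ell(x)+n$. By the rank criterion, $u\le w$ if and only if $u(j)\ge j-n-1$ for $1\le j\le n$. It follows that the roots $\delta>0$ with $x<r_\delta x\le w$ are
$$\ep_2-\ep_1,\ \dots,\ \ep_n-\ep_{n-1},\ \ep_n+\ep_1 .$$
They span a sublattice of index two in $Q$, and their sum is $2\ep_n$. By Lemma \ref{TORIC}, $Y$ is the hypersurface
$$z^2=y_1y_2\cdots y_n .$$
Its reduced tangent cone is the hyperplane $z=0$. So $\tx=TE(X,x)$ has dimension $\dim X$, although $X$ is singular at $x$. No $T$-curve through $x$ is good. Along each ascending curve, the limit of the spaces $T_p(X)$ is all of $T_x(X)$. Hence the formula of Theorem \ref{TAU} fails at $x$, whether one sums over the good curves or over all ascending curves.
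\end{example}

We close by showing that the reduction to rank two does not extend to Kac--Moody groups. The construction follows that of Brion and Polo \cite{brp}.

\begin{example}\label{KM}
Over $\mathbb C$, take the Kac--Moody group of type $D_4^{(3)}$. Label the nodes so that $0$ and $1$ span a diagram of type $A_2$, with $\langle\alpha_2,\alpha_1^\vee\rangle=-3$ and $\langle\alpha_2,\alpha_0^\vee\rangle=0$. Let $P$ be the parabolic whose Levi subgroup has nodes $0,1$, and let $X=\overline{Pr_{\alpha_2}P}/P$.

Embed $X$ using the fundamental representation of node $2$, with highest weight vector $v$. Then $X$ is swept out by the $P$-translates of the line through $[v]$ and $[f_2v]$, where $f_2\in\fg_{-\alpha_2}$. Under the Levi subgroup, $f_2v$ generates the module of ternary cubic forms. So $X$ is the cone, with vertex $x=[v]$, over the cubic Veronese surface. The vertex is its only singular point, and $\dim\tx=10$.

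The ten weights are the lattice points of a triangle. The $T$-curves and $T$-surfaces through $x$ correspond to its vertices and edges. Each Peterson translate involves one vertex and its two neighbors. The central weight is missed by all of these, so Theorems \ref{SURF} and \ref{TAU} both fail.
\end{example}

\end{document}
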